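# Implications of $\mathcal N$-extended superconformal symmetry for current multiplets in three spacetime dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every number $\mathcal N\geq1$ of supersymmetries in three dimensions, we classify the three-point functions of two conserved current multiplets of arbitrary superspins with an arbitrary primary superfield. The superspace constraints reduce to conservation equations for two ordinary currents and to free massless field equations. When all three multiplets are conserved, one formula counts the structures: at most two are parity-even and at most one is parity-odd, the latter subject to triangle inequalities. We also give a closed expression for the supercurrent correlator for all $\mathcal N\geq5$, and the selection rules for the product of two $\mathcal N=5$ supercurrents.

## 1 Introduction and summary

Kuzenko and Samsonov [1], extending their work with Buchbinder on $\mathcal N\leq4$ [2, 3], showed that the three-point function of the supercurrent in a three-dimensional $\mathcal N=5$ or $\mathcal N=6$ superconformal field theory is unique up to normalisation. Here we solve the corresponding problem for all $\mathcal N$ and all conserved multiplets, and we allow the third operator to be arbitrary.

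We label a conserved multiplet by its superspin $s\in\frac12\mathbb Z$, with $s\geq-\mathcal N/4$. For $s\geq0$ it is a primary $SO(\mathcal N)$ singlet of spin $s$ and dimension $s+1$, obeying

$$D^{I\alpha}J_{\alpha\alpha_2\dots\alpha_{2s}}=0\qquad(s>0),\tag{1.1a}$$

$$\Big(D^{I\alpha}D^K_\alpha-\tfrac1{\mathcal N}\delta^{IK}D^{L\alpha}D^L_\alpha\Big)J=0\qquad(s=0).\tag{1.1b}$$

For $s=-k/2<0$ it is a primary Lorentz scalar of dimension 1 which is an $SO(\mathcal N)$ $k$-form, obeying

$$D^I_\alpha J^{K_1\dots K_k}=D^{[I}_\alpha J^{K_1\dots K_k]}+\text{trace part}.\tag{1.1c}$$

Forms of higher rank are included by Hodge duality. For $k=\mathcal N/2$ we keep both the self-dual and the anti-self-dual part. The supercurrent has $s=2-\mathcal N/2$ for $\mathcal N\leq8$, and the flavour current multiplet has $s=1-\mathcal N/2$ for $\mathcal N\leq4$. The list also contains the multiplets of extra supersymmetry currents and of higher-spin currents [4].

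Several cases have been studied beyond [1–3]. For $\mathcal N=1$, following [5], Buchbinder and Stone [6] classified the correlators of three conserved multiplets by computer up to superspin 20 and conjectured the general answer. They later treated the Grassmann-odd correlators analytically, assuming conservation at the third point [7]. Jain and Nizami examined $\mathcal N=2$ [8] and $\mathcal N=3,4$ [9] case by case. The non-supersymmetric problem was studied in [10, 11]. With a general third operator, selection rules are known for half-BPS multiplets [12, 13] and for the $\mathcal N=6$ supercurrent [14]. We know of no earlier classification valid for all superspins with $\mathcal N\geq2$.

To state the results, we write $a\preceq b$ if $b-a$ is a non-negative integer. For two conserved multiplets $J_1,J_2$ we define

$$\ell_+=s_1+s_2+\tfrac12\mathcal N,\qquad \ell_-=|s_1-s_2|,\qquad 
\nu_\ell(\Delta,j)=\begin{cases}2,&\ell\preceq j,\\ 1,&|\Delta-1|\preceq j\preceq\ell-1,\\ 0,&\text{otherwise.}\end{cases}\tag{1.2}$$

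Let $[c,c']$ be the irreducible representation of $O(\mathcal N)$ whose Young diagram has columns of lengths $c\geq c'$, where $c+c'\leq\mathcal N$. We put $\Lambda^k=[k,0]$. Both $\Lambda^0$ and $\Lambda^{\mathcal N}$ are $SO(\mathcal N)$ singlets.

**Theorem 1.** *Let $\mathcal N\geq1$, and let $\mathcal O$ be an unconstrained primary superfield of dimension $\Delta$ and spin $j$ in an irreducible representation $\rho$ of the $R$-symmetry algebra. The number of independent structures in $\langle J_1J_2\mathcal O\rangle$ at separated points is the multiplicity of $\rho$ in the direct sum of the following representations.*

| Representation | $\Delta$ | Condition | Copies |
|---|---|---|---|
| $\Lambda^0$ | any | none | $\nu_{\ell_-}(\Delta,j)$ |
| $\Lambda^{\mathcal N}$ | any | none | $\nu_{\ell_+}(\Delta,j)$ |
| $\Lambda^k$, $0<k<\mathcal N$ | $1-j$ | $j+\frac k2-\ell_-\in\mathbb Z$ | 1 |
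| $\Lambda^k$, $0<k<\mathcal N$ | $2+j$ | $\ell_+\preceq j+\frac{\mathcal N-k}2$, $\ \ell_-\preceq j+\frac k2$ | 1 |
| $[c,c']$, $c'\geq1$ | $2$ | $j=0$, $\ \ell_+\preceq\frac{\mathcal N-c-c'}2$, $\ \ell_-\preceq\frac{c-c'}2$ | 1 |

**Theorem 2.** *Let $\mathcal N\geq1$, and let $J_1,J_2,J_3$ be conserved multiplets with $s_1\geq s_2\geq s_3$. Put $\Sigma=s_1+s_2+s_3$. The numbers of parity-even and parity-odd structures in $\langle J_1J_2J_3\rangle$ are*

$$n_{\rm even}=\chi(\Sigma\in\mathbb Z)+\chi\big(\Sigma+\tfrac12\mathcal N\in\mathbb Z\big),\qquad 
n_{\rm odd}=\chi(\Sigma\in\mathbb Z)\,\chi(s_1\leq s_2+s_3),\tag{1.3}$$

*where $\chi$ equals 1 if its argument is true and 0 otherwise.*

Both theorems treat the operators as distinct; identical multiplets are dealt with in section 3.4. For $\mathcal N=1$, eq. (1.3) proves the conjecture of [6].

We use the superspace formalism of [15, 16] in the conventions of [1, 2], together with the oscillator description of massless multiplets [17, 18]. Related spinor variables have been applied to momentum-space correlators with $\mathcal N\leq4$ in [19]. The reduction to an ordinary current of spin $\ell_+$ generalises the one found for Grassmann-odd $\mathcal N=1$ correlators in [7]. The facts we need about ordinary currents are derived in the Appendix.

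## 2 Conserved current multiplets

Let $R=\mathbb C[p_{\alpha\beta}]$, where $p_{\alpha\beta}=\mathrm i\partial_{\alpha\beta}$. A linear system of equations with constant coefficients defines an $R$-module, spanned by all derivatives of the unknowns modulo the equations. Solutions of the system are $R$-linear maps from this module to functions. In this section we identify the modules defined by (1.1).

### 2.1 Ordinary currents

Introduce commuting spinors $\lambda,\mu$ and set $p_{\alpha\beta}=\lambda_{(\alpha}\mu_{\beta)}$. Let $n_\lambda,n_\mu$ count their powers, and call $n=n_\lambda+n_\mu$ the degree. We denote by $B_\ell$ the space of polynomials with $n_\lambda-n_\mu=2\ell$. For $\ell\geq0$, its part of degree $n$ contains once each spin $j$ with $\ell\preceq j\preceq n/2$.

The ring $B_0$ is freely generated as an $R$-module by $1$ and $\lambda^\alpha\mu_\alpha$. It therefore describes two unconstrained scalars.

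For $\ell>0$, the identity $p_{\alpha\beta}\lambda^\beta\propto(\lambda^\beta\mu_\beta)\lambda_\alpha$ shows that $B_\ell$ is generated over $R$ by $T_{\alpha_1\dots\alpha_{2\ell}}=\lambda_{\alpha_1}\cdots\lambda_{\alpha_{2\ell}}$. For $\ell\geq1$ these generators obey

$$p^{\alpha\beta}T_{\alpha\beta\alpha_3\dots\alpha_{2\ell}}=0.\tag{2.1}$$

There are no other relations. Indeed, a conserved current has

$$(2\ell+1)\tbinom{m+2}2-(2\ell-1)\tbinom{m+1}2=(2\ell+m+1)(m+1)$$

independent derivatives of order $m$, which is the dimension of $B_\ell$ in degree $2\ell+2m$. Thus $B_\ell$ describes a conserved current of spin $\ell$, or an unconstrained spinor if $\ell=\frac12$. Each $B_\ell\cong B_{-\ell}$ is torsion-free of rank 2.

### 2.2 Oscillator realisation

With Grassmann variables $\eta^I$, the operators

$$D^I_\alpha=\lambda_\alpha\eta^I+\mu_\alpha\frac{\partial}{\partial\eta^I}\tag{2.2}$$

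obey $\{D^I_\alpha,D^K_\beta\}=2\delta^{IK}p_{\alpha\beta}$. They preserve the space $V_s$ of polynomials with $n_\lambda-n_\mu-n_\eta=2s$. The lowest component of $V_s$ is $\lambda^{2s}$ for $s\geq0$ and $\eta^{K_1}\cdots\eta^{K_k}$ for $s=-k/2$, and it satisfies (1.1).

Let $\widetilde V_s$ be the span of all spinor derivatives of $J$ modulo (1.1). We obtain a map $\widetilde V_s\to V_s$, under which degree $n$ corresponds to dimension $1+n/2$. We now show that it is an isomorphism.

*Surjectivity.* Use the positive inner product in which each variable is adjoint to its derivative. Then

$$\sum_{I,\alpha}D^I_\alpha(D^I_\alpha)^\dagger=n_\lambda n_\eta+n_\mu(\mathcal N-n_\eta).$$

The kernel of this operator is the orthogonal complement of the images of the $D^I_\alpha$. A monomial in the kernel with $n_\mu>0$ would have $n_\eta=\mathcal N$ and $n_\lambda=0$, contrary to $2s\geq-\mathcal N/2$. So the kernel in $V_s$ is the lowest component, which therefore generates $V_s$.

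*Injectivity.* Evaluate $\widetilde V_s$ at the null momentum $p_{11}=1$, $p_{12}=p_{22}=0$. The $D^I_1$ then generate a Clifford algebra $\mathcal C$ of dimension $2^{\mathcal N}$, while the $D^I_2$ anticommute with all the derivatives. Put $\kappa^I=D^I_1D^I_2$, with no sum. We claim that the fibre is generated by one element $e$, and that $\kappa^Ie=\pm e'$ with $e'$ independent of $I$.

- For $s>0$, let $J_m$ be the component with $m$ indices equal to 2. Eq. (1.1a) reads $J_{m+1}=\kappa^IJ_m$ for every $I$, so we take $e=J_0$.
- For $s=0$, the claim with $e=J$ is the diagonal part of (1.1b).
- For $s<0$, label the components by $k$-element sets $U$. By (1.1c), $D^I_\alpha J^U$ depends, up to sign, only on the symmetric difference of $U$ and $\{I\}$. If $U'$ is obtained by replacing $I\in U$ with $K\notin U$, then $D^I_\alpha J^U=\pm D^K_\alpha J^{U'}$. The equation with $\alpha=1$ gives $J^{U'}=\pm D^K_1D^I_1J^U$, and the one with $\alpha=2$ then gives $\kappa^IJ^U=\pm\kappa^KJ^U$. We take $e=J^U$.

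It follows that $D^I_2e=\pm D^I_1e'$ and $D^I_2e'=0$. The fibre is therefore $\mathcal Ce+\mathcal Ce'$, of dimension at most $2^{\mathcal N+1}$. This number is the rank of $V_s$, so by Nakayama's lemma the surjection $\widetilde V_s\to V_s$ is an isomorphism near that momentum.

The support of the kernel is closed, Lorentz invariant and scale invariant, and it contains no non-zero null vector. It is thus contained in $\{p=0\}$. Since $V_s$ is torsion-free, the kernel is the finite-dimensional space of elements annihilated by all sufficiently long products of the $p_{\alpha\beta}$.

The conformal algebra acts on $\widetilde V_s$, because (1.1) is superconformally covariant. It preserves the kernel, because repeated commutators with translations vanish. In a finite-dimensional representation the dilatation generator is traceless, whereas all dimensions in $\widetilde V_s$ are positive. Hence the kernel is zero.

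## 3 Correlators of two conserved multiplets

In this section we prove Theorem 1. We may assume $s_1\geq s_2$.

### 3.1 Ansatz and constraints

By [2, 16], the correlator $\langle J_1J_2\mathcal O\rangle$ is a fixed product of two-point structures times a tensor $H(X,\Theta)$, which is its value in the frame where $z_3$ is at infinity. This tensor is Lorentz and $SO(\mathcal N)$ covariant. It is homogeneous of degree $\Delta-\Delta_1-\Delta_2$, with $\Theta$ counted as $X^{1/2}$. Conservation at $z_1$ and $z_2$ means that $H$ obeys (1.1) in its first and second sets of indices, with $D$ replaced respectively by

$$D^I_{(1)\alpha}=\frac\partial{\partial\Theta^{I\alpha}}+\Theta^{I\beta}p_{\alpha\beta},\qquad 
D^I_{(2)\alpha}=-\frac\partial{\partial\Theta^{I\alpha}}+\Theta^{I\beta}p_{\alpha\beta}.\tag{3.1}$$

Covariant homogeneous tensors are sums of polynomials times powers of $|X|$. We may therefore take $X\in\mathbb R^3\setminus\{0\}$ Euclidean and replace the Lorentz group by $SU(2)$.

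The operator $\mathbb D=D_{(1)}+D_{(2)}$ vanishes at $\Theta=0$. Applying strings of the derivatives (3.1) to $H$ and setting $\Theta=0$ thus defines an $R$-linear map $F$ on

$$M=(V_{s_1}\otimes V_{s_2})\Big/\sum_{I,\alpha}\mathbb D^I_\alpha(V_{s_1}\otimes V_{s_2}).\tag{3.2}$$

Here $p$ acts on the first factor. The two momenta sum to zero on $M$, so $M$ is finitely generated over $R$.

Conversely, every $R$-linear map $F$ from $M$ to functions gives a solution

$$H=F\big(\mathrm e^{\Theta\cdot D_{(1)}}J_1\otimes J_2\big).\tag{3.3}$$

This follows from $(\partial_\Theta+\Theta p)\mathrm e^{\Theta\cdot D}=\mathrm e^{\Theta\cdot D}D$ and $(-\partial_\Theta+\Theta p)\mathrm e^{\Theta\cdot D}=-D\mathrm e^{\Theta\cdot D}$.

For a graded module, put $\mathrm{Sol}(M)=\mathrm{Hom}_R\big(M,C^\infty(\mathbb R^3\setminus\{0\})\big)$, and let $\mathrm{Sol}_j(M)$ be the multiplicity space of spin $j$. Define

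$$(\mathsf EF)(m)=\big(X\cdot\partial+2+\tfrac n2\big)F(m)\qquad\text{for $m$ of degree $n$}.$$

Homogeneity of $H$ is the condition $\mathsf EF=\Delta F$. We must therefore compute the kernel of $\mathsf E-\Delta$ on $\mathrm{Sol}_j(M)$ as a representation of $O(\mathcal N)$.

### 3.2 Independent components

We denote the oscillators of the second multiplet by $\lambda',\mu',\eta'$. Write

$$\lambda=\frac{y_1-\mathrm iy_2}{\sqrt2},\quad \mu=\frac{y_1+\mathrm iy_2}{\sqrt2},\quad \eta=\frac{\psi_1+\mathrm i\psi_2}2,\quad \frac\partial{\partial\eta}=\frac{\psi_1-\mathrm i\psi_2}2,$$

and likewise for the primed variables with labels $3,4$. The $\psi^I_a$ are Hermitian Clifford generators, and $\sqrt2\,\mathbb D^I_\alpha=y_{a\alpha}\psi^I_a$. This operator commutes with the algebra $so(4)=su(2)_+\oplus su(2)_-$ generated by $L_{ab}+S_{ab}$, where

$$L_{ab}=\mathrm i(y_a\cdot\partial_b-y_b\cdot\partial_a),\qquad S_{ab}=\tfrac{\mathrm i}2\psi^I_a\psi^I_b\qquad(a\neq b).$$

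Since $L_{12}+S_{12}=n_\lambda-n_\mu-n_\eta+\mathcal N/2$, the space $V_{s_1}\otimes V_{s_2}$ is the subspace of weight $(\ell_+,\ell_-)$.

We compute $M$ by a positivity argument of the type introduced by Kostant [20]. The quotient (3.2) is isomorphic to the kernel of

$$2\sum_{I,\alpha}\mathbb D^I_\alpha(\mathbb D^I_\alpha)^\dagger=\mathcal Nn-2\sum_{a<b}L_{ab}S_{ab}=\mathcal Nn-4\big(\vec L_+\cdot\vec S_++\vec L_-\cdot\vec S_-\big).\tag{3.4}$$

Polynomials of degree $n$ in $y$ carry $su(2)_\pm$ spins $a_\pm\leq n/2$. The part with $a_+=n/2$ is the tensor product of that spin with $\mathrm{Sym}^n(\mathbb C^2\otimes\mathbb C^2)$. It therefore contains once each Lorentz spin $j\preceq n/2$, accompanied by $a_-=j$. The same holds with $+$ and $-$ exchanged.

For the fermions we use skew Howe duality [21]. It states that the exterior algebra of $\eta,\eta'$ is the sum, with multiplicity one, of the $O(\mathcal N)\times so(4)$ representations

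$$[c,c']\otimes(b_+,b_-),\qquad b_+=\tfrac12(\mathcal N-c-c'),\quad b_-=\tfrac12(c-c').$$

The largest eigenvalue of $\vec L_\pm\cdot\vec S_\pm$ is $a_\pm b_\pm$, attained exactly at total spin $t_\pm=a_\pm+b_\pm$. Moreover,

$$4(a_+b_++a_-b_-)\leq2n(b_++b_-)=n(\mathcal N-2c').$$

Hence, for $n>0$, the operator (3.4) vanishes precisely when $c'=0$, $t_\pm=a_\pm+b_\pm$, and $a_\pm=n/2$ whenever $b_\pm>0$. For $n=0$ it vanishes identically. Its kernel is as follows:

$$\begin{array}{l|c|c|c}
O(\mathcal N)&\text{Lorentz spin}&t_+&t_-\\ \hline
\Lambda^0&j\preceq n/2&(n+\mathcal N)/2&j\\
\Lambda^{\mathcal N}&j\preceq n/2&j&(n+\mathcal N)/2\\
\Lambda^k,\ 0<k<\mathcal N&n/2&(n+\mathcal N-k)/2&(n+k)/2\\
{[c,c']},\ c'\geq1\ \ (n=0)&0&(\mathcal N-c-c')/2&(c-c')/2
\end{array}\tag{3.5}$$

Each entry occurs in $M$ once if $\ell_+\preceq t_+$ and $\ell_-\preceq t_-$, and is absent otherwise. As $R$ commutes with $O(\mathcal N)$, the different $O(\mathcal N)$ types decouple. We write $M^k$ for the $R$-module multiplying $\Lambda^k$.

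### 3.3 Reduction to ordinary fields

We need one observation. If $M'\subset M''$ are graded modules with finite-dimensional quotient, then

$$0\to(M''/M')^*\to\mathrm{Sol}(M'')\to\mathrm{Sol}(M')\to0\tag{3.6}$$

is exact. To see this, add the missing elements one at a time, in order of decreasing degree. If $m$ is the next element, $F(p_{\alpha\beta}m)$ is already known and is a closed one-form. Since $\mathbb R^3\setminus\{0\}$ is simply connected, $F(m)$ exists and is unique up to a constant.

The kernel in (3.6) consists of polynomial solutions. A spin $j$ in degree $n$ of the quotient gives one such solution, with spin $j$ and $\Delta=2+n/2$. The sequence remains exact for each spin separately.

*Singlets.* Define

$$\varphi_+(f)=\int\mathrm d^{\mathcal N}\eta\;f\Big|_{\lambda'=\lambda,\ \mu'=-\mu,\ \eta'=-\eta},\qquad 
\varphi_-(f)=\mathrm e^{\partial_{\eta'}\cdot\partial_\eta}f\Big|_{\lambda'=\mu,\ \mu'=-\lambda,\ \eta=\eta'=0}.\tag{3.7}$$

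After the substitutions for $\lambda',\mu'$, the operator $\mathbb D$ becomes respectively

$$\lambda(\eta+\eta')+\mu(\partial_\eta-\partial_{\eta'}),\qquad\lambda(\eta-\partial_{\eta'})+\mu(\partial_\eta+\eta').$$

The maps (3.7) annihilate the image of each bracket. They therefore define $B_0$-linear maps $\varphi_+:M^{\mathcal N}\to B_{\ell_+}$ and $\varphi_-:M^0\to B_{\ell_-}$.

By (3.5), $M^{\mathcal N}$ has the same dimension as $B_{\ell_+}$ in every degree. Likewise, $M^0$ has the same graded dimension as the submodule of $B_{\ell_-}$ with $n\geq2s_1+2s_2$. Each of these two targets is generated over $B_0$ by its lowest part. That part is reached by

$$\varphi_+\big(\lambda^{2s_1+a}\lambda'^{\,2s_2+\mathcal N-a}\eta^U\eta'^{\,\bar U}\big),\qquad a=|U|=\max(0,-2s_1),$$

$$\varphi_-\big(\lambda^{2s_1+a}\lambda'^{\,2s_2+a}\eta^U\eta'^{\,U}\big),\qquad a=|U|=\max(0,-2s_2),$$

where $\bar U$ is the complement of $U$. Consequently

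$$M^{\mathcal N}\cong B_{\ell_+},\qquad M^0\cong(B_{\ell_-})_{n\geq2s_1+2s_2}.\tag{3.8}$$

The Appendix shows that $\mathsf E-\Delta$ has a kernel of dimension $\nu_\ell(\Delta,j)$ on $\mathrm{Sol}_j(B_\ell)$, and that it is surjective when $\ell\preceq j$.

The truncation in (3.8) does not change this count. For $j<\ell_-$ the quotient $B_{\ell_-}/M^0$ contains no spin $j$. For $\ell_-\preceq j$ we apply the snake lemma to $\mathsf E-\Delta$ acting on (3.6). On the finite-dimensional first term its kernel and cokernel have equal dimension, and on the middle term it is onto. Its kernels on the middle and last terms therefore have equal dimension. This gives the first two rows of Theorem 1.

*Forms.* Let $0<k<\mathcal N$. By (3.5), for large $n$ the module $M^k$ consists of a single spin $n/2$ in each degree $n\equiv k+2\ell_-\pmod2$. It is finitely generated, so multiplication by $p$ maps degree $n$ onto degree $n+2$ for all $n\geq n_0$. Such a covariant map is unique up to scale. Hence

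$$M^k_{n\geq n_0}\cong W_{n\geq n_0},$$

where $W$ is the space of even or of odd polynomials in a spinor $w$, with $p_{\alpha\beta}=w_\alpha w_\beta$.

The even module describes the Laplace equation, and the odd one the massless Dirac equation. For each spin $j$ with $2j\equiv k+2\ell_-\pmod2$, these equations have two solutions: a polynomial one with $\Delta=2+j$ and a singular one with $\Delta=1-j$.

Choose $n_0>2j$. By (3.6), $\mathrm{Sol}_j(W_{n\geq n_0})$ is spanned by the singular solution. By (3.6) again, $\mathrm{Sol}_j(M^k)$ contains one further solution, with $\Delta=2+j$, exactly when $M^k$ is non-zero in degree $2j$. The two eigenvalues of $\mathsf E$ are distinct. This gives the third and fourth rows.

*Two-column diagrams.* These occur only in degree zero, so the solutions are constants, with $\Delta=2$ and $j=0$. This gives the last row and completes the proof of Theorem 1.

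### 3.4 Identical multiplets

Let $J_1=J_2$ have superspin $s$ and Grassmann parity $\epsilon$. We must impose

$$H_{AB}(X,\Theta)=(-1)^\epsilon H_{BA}(-X,-\Theta).$$

Equivalently, $F(\sigma m)(X)=F(m)(-X)$, where $\sigma=(-1)^{2s}\pi$ and $\pi$ exchanges primed and unprimed oscillators. The sign is read off from the lowest components.

The map $\pi$ belongs to the group $U(2)\supset SU(2)_-$ which mixes the two sets of oscillators. It is the product of the central element $\mathrm i$, which acts as $(-1)^{2s}$, and a half-turn in $SU(2)_-$ reversing the quantisation axis. On states of weight $\ell_-=0$ we thus have

$$\sigma=(-1)^{t_-}.$$

By (3.5), $\sigma$ extends to the automorphism of $B_0\supset M^0$ which fixes both scalar generators. It acts as $(-1)^{(n+\mathcal N)/2}$ on $B_{\ell_+}$ and as $(-1)^{(n+k)/2}$ on $W$. The behaviour of currents under $X\to-X$ is found in the Appendix. For $\Delta\geq1$ we obtain the following rules.

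- For $\Lambda^0$, both structures survive if $j$ is even, and neither survives otherwise.
- For $\Lambda^{\mathcal N}$ and $\ell_+\preceq j$, exactly one structure survives. The structure with $j\preceq\ell_+-1$ survives if and only if $\Delta-1+\mathcal N/2$ is even.
- For $\Lambda^k$ with $0<k<\mathcal N$, the structure survives if and only if $j+k/2$ is even.
- For $[c,c']$ with $c'\geq1$, it survives if and only if $(c-c')/2$ is even.

## 4 Correlators of three conserved multiplets

We now prove Theorem 2, taking $\mathcal O=J_3$ to have the smallest superspin. Here $H$ is a rational function of $X$ plus $|X|$ times a rational function, and the two parts obey the constraints separately. We call a structure *parity-even* if $|X|H$ is rational, as it is for free fields, and *parity-odd* if $H$ is rational.

### 4.1 Solution of the conservation equations

We first impose conservation at $z_1$ and $z_2$ only.

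For $s_3\geq0$ we have $\Delta=j+1$ and $j=s_3<\ell_+$. The sector $\Lambda^{\mathcal N}$ gives one solution if $\Sigma+\mathcal N/2\in\mathbb Z$. The sector $\Lambda^0$ contributes if $\Sigma\in\mathbb Z$. It gives two solutions for $s_3\geq s_1-s_2$ and one otherwise. The truncation in (3.8) plays no role, since it affects only $\Delta\geq j+2$. By the Appendix, a single solution is parity-even, and a pair consists of one even and one odd solution.

For $s_3=-k/2$ we have $\Delta=1$ and $j=0$. In the third row of Theorem 1, $\Lambda^k$ occurs if $\Sigma\in\mathbb Z$, and $\Lambda^{\mathcal N-k}$ occurs if $\Sigma+\mathcal N/2\in\mathbb Z$. For $k=\mathcal N/2$ these conditions coincide, and the two irreducible parts of $\Lambda^k$ again give two structures. All these solutions come from $1/|X|$ and are parity-even. The triangle inequality fails in this case.

These are the numbers (1.3). It remains to show that all the solutions are conserved at $z_3$.

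Applying the operator in (1.1) at $z_3$ gives a structure of the type $\langle J_1J_2\mathcal O'\rangle$, where $\mathcal O'$ is primary with

$$(\Delta',j',\rho')=\begin{cases}(s_3+\frac32,\ s_3-\frac12,\ \Lambda^1),&s_3>0,\\ (2,\ 0,\ [1,1]),&s_3=0,\\ (\frac32,\ \frac12,\ [k,1]),&s_3=-k/2.\end{cases}\tag{4.1}$$

Let $\mathcal N\geq2$. Then $\rho'$ contains no $SO(\mathcal N)$ singlet, and $\Delta'>1$. Only the last two rows of Theorem 1 could contribute, and both require

$$\Delta'\geq2,\qquad s_1+s_2\leq j'-\tfrac12.$$

The first condition fails for $s_3<0$. The second fails whenever $s_1+s_2\geq s_3\geq0$. Hence $\langle J_1J_2\mathcal O'\rangle=0$, which proves Theorem 2 for $\mathcal N\geq2$.

### 4.2 $\mathcal N=2\to\mathcal N=1$ superspace reduction

For $\mathcal N=1$ only the first two rows of Theorem 1 exist. If $s_3=0$ there is no constraint at $z_3$, so let $s_3>0$.

If $\Sigma\in\mathbb Z$, then $j'-\ell_-\notin\mathbb Z$, while $j'<\ell_+$ and $\Delta'-1>j'$. Both numbers $\nu_{\ell_\pm}(\Delta',j')$ vanish, and conservation at $z_3$ is again automatic.

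If $\Sigma\notin\mathbb Z$ there is a single candidate, and it suffices to exhibit one non-zero fully conserved correlator. Take $\mathcal N=2$ multiplets $\hat J_1,\hat J_2,\hat J_3$ of superspins $s_1-\frac12,\,s_2,\,s_3$. By Theorem 1 they admit a solution in the sector $\Lambda^2$, with $\ell_+=s_1+s_2+\frac12$. By the argument of section 4.1 it is conserved at $z_3$, since $s_1-\frac12+s_2\geq s_3$.

We underline $R$-symmetry indices and let a bar denote $\theta^{\underline2}=0$. The superfields

$$J_1=D^{\underline2}_{(\alpha_1}\hat J_{1\,\alpha_2\dots\alpha_{2s_1})}\big|,\qquad J_2=\hat J_2\big|,\qquad J_3=\hat J_3\big|$$

are $\mathcal N=1$ primaries, because the $\hat J_i$ are $R$-symmetry singlets. They obey (1.1a); for $J_1$ this is evident from its oscillator form $\lambda^{2s_1}\eta^{\underline2}$. Their correlator contains the component

$$F\big(\lambda^{2s_1}\eta^{\underline2}\,\lambda'^{\,2s_2+1}\eta'^{\,\underline1}\big).$$

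Under $\varphi_+$ the arguments here span the generators of $B_{\ell_+}$, so this component is non-zero. This completes the proof of Theorem 2.

## 5 Correlators of the supercurrent

### 5.1 The supercurrent three-point function for $\mathcal N\geq5$

For $\mathcal N\geq5$ the supercurrent is a four-form. By section 3.4, a term $\Lambda^k$ with $\Delta=1$ is Bose symmetric exactly when $k$ is divisible by 4. The relevant terms are $\Lambda^4$ and $\Lambda^{\mathcal N-4}$. There is therefore one structure, unless $\mathcal N$ is divisible by 4, in which case there are two.

These structures are symmetric in all three points. Indeed, permutations commute with $O(\mathcal N)$, and the subspace transforming by each of its two characters is at most one-dimensional. On a one-dimensional space all transpositions act by the same sign.

Let $\Gamma^I$ generate the Clifford algebra of $SO(\mathcal N)$, let $\tau$ denote the scalar part, and put $A^{IK}=\mathrm i\Theta^{I\alpha}X_{\alpha\beta}\Theta^{K\beta}$. The $O(\mathcal N)$-invariant structure is

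$$H^{I_1\dots I_4,\,K_1\dots K_4,\,L_1\dots L_4}=\tau\big(\Gamma^{I_1\dots I_4}\,G\,\Gamma^{K_1\dots K_4}\,\Gamma^{L_1\dots L_4}\big),\tag{5.1a}$$

$$G=\sum_{m\geq0}\frac{(-1)^m}{2^mm!}\,\frac{A^{P_1P_2}\cdots A^{P_{2m-1}P_{2m}}}{|X|^{2m+1}}\,\Gamma^{P_1\dots P_{2m}}.\tag{5.1b}$$

The second structure, when present, is obtained by inserting $\Gamma^1\cdots\Gamma^{\mathcal N}$.

To verify (5.1), represent derivatives of $1/|X|$ by $p_{\alpha\beta}=w_\alpha w_\beta$. Put $\xi^I=\Theta^{I\alpha}w_\alpha$ and $Z=\xi^I\Gamma^I$. Then $G=(\cosh Z)\,|X|^{-1}$, and the operators (3.1) become $w_\alpha(\xi^I\pm\partial/\partial\xi^I)$. The summands of $Z$ commute and square to zero, which gives

$$\Big(\xi^I+\frac\partial{\partial\xi^I}\Big)\cosh Z=\Gamma^I\sinh Z,\qquad\Big(\xi^I-\frac\partial{\partial\xi^I}\Big)\cosh Z=\sinh Z\;\Gamma^I.$$

The Clifford product of $\Gamma^I$ with a four-form contains only a five-form and a three-form. Hence (1.1c) holds at $z_1$ and $z_2$, and by section 4.1 also at $z_3$.

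For $\mathcal N=5$ we set $\Gamma^1\cdots\Gamma^5=1$ and pass to the dual vectors. Eq. (5.1) becomes

$$H^{IJK}=-\frac12\varepsilon^{IJKLM}\frac{A^{LM}}{|X|^3}-\frac18\big(\delta^{IJ}\varepsilon^{KLMNP}-\delta^{IK}\varepsilon^{JLMNP}-\delta^{JK}\varepsilon^{ILMNP}\big)\frac{A^{LM}A^{NP}}{|X|^5}.$$

This is eq. (2.7) of [1] with $d_{\mathcal N=5}=-\frac18$. For $\mathcal N=6$, the coefficients of the eleven tensors in [1] are in the ratios $1:\frac12:\frac18:\frac1{48}$ according to the power of $A$. These are the numbers $1/(2^mm!)$ in (5.1b).

### 5.2 Selection rules for $\mathcal N=5$

The $\mathcal N=5$ supercurrent has $\ell_+=\frac32$ and $\ell_-=0$. Apart from the identity and the conserved singlets with $\Delta=j+1$, Theorem 1 and section 3.4 allow exactly the following unitary multiplets in $J\times J$.

| $SO(5)$ | $\Delta$ | $j$ | Structures |
|---|---|---|---|
| $\mathbf1$ | $>j+1$ | $0,2,4,\dots$ | 2 |
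| $\mathbf1$ | $>j+1$ | $\frac32,\frac52,\frac72,\dots$ | 1 |
| $\mathbf5$ | $1$ | $0$ | 1 |
| $\mathbf5$ | $j+2$ | $2,4,6,\dots$ and $\frac32,\frac72,\frac{11}2,\dots$ | 1 |
| $\mathbf{10}$ | $j+2$ | $1,3,5,\dots$ and $\frac12,\frac52,\frac92,\dots$ | 1 |
| $\mathbf{14}$ | $2$ | $0$ | 1 |

The non-singlet multiplets are short, but their shortening conditions remove no structure. Each null primary has a Young diagram with one more column than the superprimary [4], and its dimension differs from 2. Theorem 1 contains no such entry.

For $\mathcal N=6$ the same rules give, besides singlets, the $\mathbf{15}$ at $\Delta=1$ and the $\mathbf{20}'$ and $\mathbf{84}$ at $\Delta=2$. At $\Delta=j+2$ they give the $\mathbf{15}$ with integer spin and the $\mathbf6$, $\mathbf{10}$, $\overline{\mathbf{10}}$ with half-integer spin. These are the multiplet types found by a different method in [14].

### 5.3 The $\mathcal N=4$ supercurrent

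For three $\mathcal N=4$ supercurrents, eq. (1.3) gives the two parity-even structures of [3] and one parity-odd structure, in agreement with [9]. The odd structure can be written down for three $s=0$ multiplets and any $\mathcal N$.

Put $t^I=\Theta^{I1}\Theta^{I2}$, with no sum, and $t=\sum_It^I$. Either of the operators (3.1) satisfies

$$\tfrac12[D^I_1,D^I_2]\,f(X,t)=-\partial_tf+t^I(\partial_t^2+\Box)f.$$

The right-hand side is independent of $I$ if $f$ is harmonic in $(X,t)$. By $O(\mathcal N)$ invariance this implies (1.1b). The parity-odd solution is therefore

$$H_{\rm odd}=\frac1{|X|}\arctan\frac t{|X|}.$$

## 6 Discussion

We have shown that a pair of conserved multiplets couples to a third superfield as do two ordinary currents, of spins $\ell_+$ and $\ell_-$, together with free massless fields and finitely many constants. In particular, only $R$-symmetry singlets can appear with unprotected dimension, for every $\mathcal N$.

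This also explains the uniqueness found in [1]. For $\mathcal N\geq5$ the supercurrent is not a singlet, so its three-point function comes from the single harmonic function $1/|X|$. For the same reason, no three-point function of conserved multiplets which involves an $\mathcal N\geq5$ supercurrent has a parity-odd part.

Our results are kinematical and hold at separated points. They do not address contact terms, nor which of the allowed coefficients are non-zero in a given theory. The table in section 5.2 lists the exchanges needed for the four-point function of the $\mathcal N=5$ supercurrent. Computing the associated superconformal blocks is a natural next step.

## A Homogeneous conserved currents

Here we compute the kernel of $\mathsf E-\Delta$ on $\mathrm{Sol}_j(B_\ell)$. It vanishes unless $j-\ell\in\mathbb Z$, which we assume.

For $\ell=0$ there are two unconstrained scalars, of degrees $\Delta-2$ and $\Delta-3$, each with orbital angular momentum $L=j$. For $\ell=\frac12$ there is one unconstrained spinor, with $L=j\pm\frac12$. In both cases there are two arbitrary radial functions. Thus $\mathsf E-\Delta$ is onto and has a two-dimensional kernel.

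Now let $\ell\geq1$. A field $T_{\alpha_1\dots\alpha_{2\ell}}$ of total spin $j$ has one radial function for each $L=|j-\ell|,\dots,j+\ell$. The divergence, multiplied by $|X|$, acts on these functions as a matrix $C(E)$ which is polynomial in $E=X\cdot\partial$. This matrix has $2\min(j,\ell)+1$ columns and $2\min(j,\ell-1)+1$ rows. Homogeneous solutions are null vectors of $C(d)$, where $d=\Delta-2-\ell$.

We compute the cokernel of $C(d)$. Pair the divergence, by integration over the unit sphere, with a field $\zeta$ of spin $\ell-1$ and degree

$$b=-2-d=\ell-\Delta.$$

The vector field $\zeta\cdot T$ has degree $-2$, so its divergence integrates to zero over the sphere. The cokernel is therefore dual to the space of solutions, of degree $b$ and total spin $j$, of the conformal Killing equation

$$u^\alpha u^\beta\partial_{\alpha\beta}\,\zeta(X,u)=0.\tag{A.1}$$

Here the indices of $\zeta$ have been contracted with a spinor $u$.

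The symbol of (A.1) is injective for every complex $p\neq0$. By the Nullstellensatz, all sufficiently high derivatives of $\zeta$ vanish, so $\zeta$ is a polynomial. For $u\neq0$, eq. (A.1) says that $\zeta$ is constant on the fibres of $(X,u)\mapsto(u,Xu)$. The locus $u=0$ has codimension two, so $\zeta$ is a polynomial in $u$ and $Xu$. Conversely, every such polynomial solves (A.1).

The solutions of degree $b$ thus form

$$\mathrm{Sym}^{2\ell-2-b}\mathbb C^2\otimes\mathrm{Sym}^b\mathbb C^2,\qquad b=0,\dots,2\ell-2.$$

Spin $j$ occurs once if $|\Delta-1|\preceq j\preceq\ell-1$, and does not occur otherwise. There are two cases.

If $\ell\preceq j$, then $C(d)$ has full rank for every complex $d$, with two more columns than rows. By the Smith normal form, the solutions of $C(E)T=0$ are parametrised by two arbitrary radial functions, through operators commuting with $E$. Hence $\mathsf E-\Delta$ is onto and has a two-dimensional kernel.

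If $j\preceq\ell-1$, then $C(d)$ is square, so its kernel and cokernel have the same dimension. Together the two cases give $\nu_\ell(\Delta,j)$.

Finally, $X\to-X$ acts as $(-1)^L$, and the divergence reverses this sign, so $C$ splits into two blocks. For $\ell\preceq j$ each block has one more column than it has rows, and there is one solution of each sign. For $j\preceq\ell-1$ both blocks are square. Since $\zeta(-X)=(-1)^b\zeta(X)$, the solution then obeys

$$T(-X)=(-1)^{\ell-\Delta+1}\,T(X).\tag{A.2}$$

For integer $d$, a covariant field of degree $d$ is rational if its sign under $X\to-X$ is $(-1)^d$. Otherwise it is $|X|$ times a rational field. The solution (A.2) is therefore parity-even in the sense of section 4. For $\ell\preceq j$, including $\ell=0$ and $\ell=\frac12$, one solution is parity-even and the other is parity-odd.
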